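\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\N{\mathcal{N}}
\def\Z{\mathcal{Z}}
\def\R{\mathcal{R}}
\def\F{\mathcal{F}}
\let\eps=\varepsilon
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Var}{Var}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dt}{d_{\mathbf t}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\ }

\begin{document}

\title[Recurrence for $T,T^{-1}$ transformations with any fibre]{Quantitative recurrence for $T,T^{-1}$ transformations with an arbitrary fibre}
\author{Claude}
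\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the successive returns to small balls for a generalized $T,T^{-1}$-transformation driven by a subshift of finite type. We prove that they are close in total variation to an independent thinning of the returns of the fibre coordinate. For almost every centre the error is polynomial in the radius. It does not depend on the fibre, which can be any measure preserving action of $\ZZ^d$. We deduce a necessary and sufficient condition for convergence in distribution, and the form of every possible limit when $d=1$. The limit theorem of P\`ene and Saussol is extended to all fibres with Poisson return statistics, and is given a polynomial speed for subshifts. A compound Poisson regime appears when $d=2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Quantitative recurrence asks how long an orbit takes to come back to a small neighbourhood of its starting point, and how the successive returns are distributed. For probability preserving systems that mix fast, the returns are asymptotically Poisson; see \cite{book} for an overview. Other laws appear in infinite measure. We mention \cite{PS09} for $\ZZ^2$-extensions, \cite{Yassine} for $\ZZ$-extensions, and the recent work of Bansard-Tresse \cite{BT}, which gives the limit process at every point of a $\ZZ$-extension of a subshift of finite type.

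Generalized $T,T^{-1}$-transformations, best known through Kalikow's theorem \cite{Kalikow}, have features of both situations. Let $(X,f,\mu)$ be a mixing subshift of finite type with a Gibbs measure. Let $(g^s)_{s\in\Gamma}$ be a measure preserving action of a countable group $\Gamma$ on a space $(Y,\nu)$, which we call the fibre. Given $h\colon X\to\Gamma$, the map
\[
F(x,y)=\left(f(x),g^{h(x)}(y)\right)
\]
preserves $\rho:=\mu\otimes\nu$. Its iterates are $F^n(x,y)=(f^nx,g^{h_n(x)}y)$, where $h_n(x)=h(f^{n-1}x)\cdots h(x)$. We consider the returns of $F$ to $A\times B$, where $A$ is a small ball (a cylinder) of $X$ and $B\subset Y$. Throughout the article,
\[
a:=\mu(A)\qquad\text{and}\qquad b:=\nu(B).
\]

This question was raised by P\`ene and Saussol \cite{PS} for $\Gamma=\ZZ$ and balls of radius $r$. They found three limit point processes: a Poisson process if $a\ll b$, a Poisson process run by the Brownian local time at $0$ if $b\ll a$, and a family $\Z_{\alpha,\beta}$ interpolating between them if $a$ and $b$ are comparable. Their proof computes all the moments. It requires a multiple $\psi$-mixing property for the balls of the fibre, and its error bound \cite[Theorem 3.3]{PS} contains the term $|\log r|^{-1/2}$. Two other lines of work are related. Auer \cite{Auer} proved Poisson limits for some products and some $T,T^{-1}$-transformations of high rank, when the fibre is exponentially mixing of all orders and has large dimension. The visits to $X\times B$ correspond to the extremes of a random walk in random scenery, studied in \cite{FS,CDR}.

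We show here that the problem can be solved with no assumption on the fibre. Our main result, Theorem~\ref{main}, is stated in Section~\ref{secthin}. Take the times $n$ at which $g^{h_n(x)}y\in B$, and keep each of them independently with probability $a$. Then the first $q$ times kept and the first $q$ returns of $F$ to $A\times B$ have the same law, up to an error in total variation of at most
\[
C\,q\,e^{-c\per(A)},
\]
where $\per(A)$ is the shortest return time of the set $A$. The constants depend neither on the action nor on $B$, and no time normalization is involved. For balls of radius $r$, the error tends to $0$ at every non-periodic centre, and is $O(qr^\kappa)$ at almost every centre. The theorem covers all abelian groups (after adding to $h$ a coboundary which does not affect the returns), as well as many other groups.

It follows that every limit of the return point process is a Cox process, that is, a Poisson process with a random intensity. Moreover, convergence holds if and only if the normalized occupation time of $X\times B$ converges (Corollary~\ref{iff}). In Section~\ref{seccv} we identify the limits.
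\begin{itemize}
\item For any of these groups, a bound on the pair correlations of $B$ gives a Poisson approximation (Theorem~\ref{poisson}).
\item For $\Gamma=\ZZ$ and any fibre, every limit is a Poisson process run by $\int L_t\,dM$, where $L$ is the Brownian local time and $M$ is a scaling limit of the returns of $g$ to $B$ (Theorem~\ref{rankone}). In particular, the three regimes of \cite{PS} hold as soon as $g$ has Poisson return statistics (Corollary~\ref{trichotomy}).
\item For two subshifts of finite type, the approximation by $\Z_{\alpha,\beta}$ holds at all pairs of non-periodic points, and has a polynomial speed almost everywhere (Theorem~\ref{speed}).
\item For $\Gamma=\ZZ^2$ and a Bernoulli fibre there are again three regimes, now governed by $a\log(1/b)$. The critical limit is compound Poisson with geometric clusters, although the centre is not periodic (Theorem~\ref{ranktwo}).
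\end{itemize}
As in \cite{PS}, the base is symbolic and $h$ is locally constant. We do not treat periodic centres, and we make no attempt to optimize the exponents.

Theorem~\ref{main} is proved in Section~\ref{secproof}, by an exchange argument and an entropy estimate, without moments or local limit theorem. Section~\ref{secZ2} contains the proof of Theorem~\ref{ranktwo}. The estimates on local times are gathered in the appendix.

\section{Thinning of the returns}\label{secthin}

We work with the two-sided shift, so that $h_n$ is defined for all $n\in\ZZ$ by $h_1=h$ and $h_{n+k}=(h_n\circ f^k)\,h_k$. The one-sided setting of \cite{PS} is recovered by taking the natural extension. An $m$-cylinder is a set $C_m(x)=\{x':x'_0=x_0,\dots,x'_m=x_m\}$. As in \cite{PS}, the ball $B_r^X(x)$ is $C_m(x)$ with $m=\lfloor|\log r|/\lambda_X\rfloor$, for a fixed $\lambda_X>0$.

We write $\mu_A=\mu(\cdot\,|A)$, $\nu_B=\nu(\cdot\cap B)/b$ and $g^{-s}=(g^s)^{-1}$. The total variation distance is $\dtv(P,Q)=\sup_E|P(E)-Q(E)|$; for random variables, it refers to their laws. The positive constants $C,c,\kappa$ may change from line to line.

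\begin{hypothesis}\label{H}
\begin{itemize}
\item[(I)] $(X,f)$ is a mixing subshift of finite type, given by a transition matrix on a finite alphabet with at least two letters. The measure $\mu$ is the equilibrium state of a H\"older potential, and $h(x)=h(x_0)$.
\item[(II)] The Shannon entropy of $h_n$ satisfies $H(h_n)=O(n^{1-\eps})$ for some $\eps\in\,]0,1[$.
\item[(III)] There exist $k_0\ge0$ and $s_0\in\Gamma$ such that, for all letters $i,j$, there is an admissible word $iu_1\dots u_{k_0}j$ with $h(u_{k_0})\cdots h(u_1)=s_0$.
\end{itemize}
\end{hypothesis}

None of these conditions involves the fibre. Condition (II) holds whenever the values of $h$ generate a group of polynomial growth, since then $H(h_n)=O(\log n)$. Condition (III) holds with $k_0=0$ for full shifts, hence for the classical $T,T^{-1}$ map. For abelian groups it is only a normalization, as the next lemma shows.

\begin{lemma}\label{abelian}
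Assume (I) and that $\Gamma$ is abelian. There is a function $h'(x)=h(x_0)+u(x_0)-u(x_1)$ which satisfies Hypothesis~\ref{H} once $X$ is recoded by its edges $(x_n,x_{n+1})$. Moreover $h'_n(x)=h_n(x)$ whenever $x_n=x_0$, so that $h$ and $h'$ give the same returns to $A\times B$ for every cylinder $A$.
\end{lemma}

\begin{proof}
Fix a letter $o$. For each letter $j$, choose a path $p_j$ from $o$ to $j$ and a path $\bar p_j$ from $j$ to $o$, all these paths having the same length. Give the edge $i\to j$ the weight $h(i)$, and let $u(j)$ be the total weight of $p_j$. Then the sum of $h'$ along $p_j$ equals $u(o)$ for every $j$. To go from $i$ to $j$, follow $\bar p_i$, then all the loops $p_l\bar p_l$ with $l\ne i$, then $p_j$. The length of this path and the sum of $h'$ along it do not depend on $(i,j)$. This is (III) for the edge shift. The other assertions are clear.
\end{proof}

Let $A$ be an $m$-cylinder and let $0<\nu(B)<\infty$. We compare two random subsets of $\NN^*=\{1,2,\dots\}$:
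\begin{align*}
\mathcal T&:=\{n\ge1: f^nx\in A,\ g^{h_n(x)}y\in B\},&&(x,y)\text{ of law }\mu_A\otimes\nu_B,\\
\widehat{\mathcal T}&:=\{n\ge1: \xi_n=1,\ g^{h_n(x)}y\in B\},&&(x,y)\text{ of law }\mu\otimes\nu_B.
\end{align*}
Here the $\xi_n$ are independent Bernoulli variables of parameter $a$, independent of $(x,y)$. We record the initial point in the fibre, the first $q$ returns (all of them if there are fewer), and the values of the cocycle at these returns:
\[
\R_q:=\bigl(y,\ \{(n,h_n(x)): n\text{ is among the $q$ smallest elements of }\mathcal T\}\bigr).
\]
We define $\widehat\R_q$ from $\widehat{\mathcal T}$ in the same way. Finally we set
\[
\per(A):=\min\{n\ge1:A\cap f^{-n}A\ne\emptyset\}.
\]
Here is our main result. Its proof is postponed to Section~\ref{secproof}.

\begin{theorem}\label{main}
Assume Hypothesis~\ref{H}. There exist $C,c>0$, depending only on $(X,f,\mu,h)$, with the following property. For every measure preserving action of $\Gamma$ on a $\sigma$-finite space $(Y,\nu)$, every $B\subset Y$ with $0<\nu(B)<\infty$, every $m$-cylinder $A$ and every $q\ge1$,
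\[
\dtv\bigl(\R_q,\widehat\R_q\bigr)\le C\,q\,e^{-c\per(A)}.
\]
\end{theorem}

The point $y$ is recorded and has the same law on both sides. Hence the left-hand side is the $\nu_B$-average of the distances for fixed $y$. The choice $Y=\Gamma$, with the counting measure and $B$ a singleton, gives a statement on the $\Gamma$-extension of $f$ by $h$.

We will use three classical properties of Gibbs measures \cite{Bowen,PP}. Let $\F_{<j}$ and $\F_{\ge j}$ be the $\sigma$-algebras generated by $(x_n)_{n<j}$ and $(x_n)_{n\ge j}$. There are $C>1$ and $\theta\in\,]0,1[$ such that, for all $D\in\F_{<0}$, all $E\in\F_{\ge l}$ and every non-empty cylinder $V$ on the coordinates $0,\dots,l-1$,
\begin{gather}
C^{-l}\le\mu(V)\le C\theta^l\qquad(l\ge1),\label{G1}\\
|\mu(D\cap E)-\mu(D)\mu(E)|\le C\theta^l\mu(D)\mu(E)\qquad(l\ge0),\label{G2}\\
e^{-C\theta^l}\mu_V(D)\mu_V(E)\le\mu_V(D\cap E)\le e^{C\theta^l}\mu_V(D)\mu_V(E)\qquad(l\ge1).\label{G3}
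\end{gather}
The last one is bounded distortion: $\mu(D|\F_{\ge0})$ varies on $V$ by a factor of at most $e^{C\theta^l}$. All three are invariant under time reversal. For $A=C_m(x)$ they give
\begin{equation}\label{short}
\mu_A(f^{-n}A)\le C\theta^n\ \text{ if }1\le n\le m,\qquad \mu_A(f^{-n}A)\le Ca\ \text{ if }n>m,
\end{equation}
the first bound because $A\cap f^{-n}A\subset C_{n-1}(x)\cap f^{-n}A$. Since $f$ is mixing, $\per(A)\le m+C$, and therefore
\begin{equation}\label{aper}
a\le C\theta^m\le Ce^{-c\per(A)}.
\end{equation}

\begin{remark}\label{typical}
Call $x$ non-periodic if $(x_n)_{n\ge0}$ is not periodic. For such $x$, the nondecreasing sequence $\per(C_m(x))$ tends to infinity. Furthermore, an $m$-cylinder with $\per=n\le m$ is determined by its first $n$ letters. By \eqref{G1} and \eqref{G2}, the union of these cylinders has measure at most $C\theta^{m-n}$. Hence $\mu(\per(C_m(\cdot))\le m/2)\le C\theta^{m/2}$. So $e^{-c\per(B_r^X(x))}=O(r^\kappa)$ in $L^1(\mu)$ and, by the Borel--Cantelli lemma, for $\mu$-almost every $x$.
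\end{remark}

\begin{remark}
Some condition like (II) is needed. Take the uniform measure on the full shift on two letters, let $\Gamma$ be the free group on these letters, let $h(x)=x_0$ and let $Y$ be a point. Then $h_n$ determines $x_0$ for $n\ge1$, so that $\dtv(\R_1,\widehat\R_1)\ge1/2$ for every $A$.
\end{remark}

Given a time scale $N\ge1$, we define three random measures on $[0,\infty[$:
\[
\N:=\sum_{n\in\mathcal T}\delta_{n/N},\qquad
\widehat\N:=\sum_{n\in\widehat{\mathcal T}}\delta_{n/N},\qquad
\Lambda:=a\sum_{n\ge1}1_B(g^{h_n(x)}y)\,\delta_{n/N}.
\]
The last one is taken under $\mu\otimes\nu_B$, and depends on $A$ only through $a$. We write $\Lambda(t)=\Lambda([0,t])$, and similarly for the other measures. When $(A,B,N)=(A_r,B_r,N_r)$, we add an index $r$ to these measures, but we keep writing $a$ and $b$. Convergence in distribution always refers to the vague topology.

\begin{corollary}\label{iff}
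Assume Hypothesis~\ref{H} and $\per(A_r)\to\infty$ as $r\to0$. Let $B_r$ and $N_r$ be arbitrary. Then $\N_r$ converges in distribution if and only if $\Lambda_r$ does. In this case, the limit of $\N_r$ is the Cox process directed by the limit of $\Lambda_r$.
\end{corollary}

\begin{proof}
Couple $\R_q$ and $\widehat\R_q$ optimally. If they coincide, and one of $\N,\widehat\N$ has fewer than $q$ points in $[0,T]$, then $\N=\widehat\N$ on $[0,T]$. Thus
\begin{equation}\label{window}
\dtv\bigl(\N|_{[0,T]},\widehat\N|_{[0,T]}\bigr)\le Cqe^{-c\per(A)}+\min\bigl(\PP(\N(T)\ge q),\PP(\widehat\N(T)\ge q)\bigr).
\end{equation}
If one of $\N_r,\widehat\N_r$ converges, we let $r\to0$ and then $q\to\infty$, and we see that the other has the same limit. Now $\widehat\N_r$ is an $a$-thinning of $\Lambda_r/a$, and $a\to0$ by \eqref{aper}. We conclude by Kallenberg's theorem \cite{Kallenberg}: if $p_n\to0$, the $p_n$-thinnings of point processes $\eta_n$ converge in distribution if and only if $p_n\eta_n$ does, and their limit is then the Cox process directed by the limit of $p_n\eta_n$.
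\end{proof}

\section{Convergence in distribution}\label{seccv}

In this section $\nu$ is a probability measure, and $(A_r)$ is a family of cylinders with $\per(A_r)\to\infty$, for instance the balls around a non-periodic point. Most statements use the following assumption. For $d=1$, it is the part of \cite[Hypothesis 3.2]{PS} that concerns $f$ and $h$.

\begin{hypothesis}\label{HZ}
Condition (I) holds, $\Gamma=\ZZ^d$, $\int h\,d\mu=0$, and $h$ is not cohomologous to a function with values in a proper subgroup of $\ZZ^d$.
\end{hypothesis}

By Lemma~\ref{abelian}, we may and will suppose that Hypothesis~\ref{H} then holds too. This changes neither $\N$ nor the asymptotic covariance matrix $\Sigma$ of $h_n/\sqrt n$.

To measure speeds of convergence, we fix $\mathbf t=(0=t_0<t_1<\dots<t_J=T)$. For two point processes, $\dt$ denotes the total variation distance between their vectors of counts in the intervals $]t_{v-1},t_v]$, $1\le v\le J$. The constants may now depend on $\mathbf t$.

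\begin{lemma}\label{transfer}
Assume Hypothesis~\ref{H}. Let $\Lambda'$ be a random measure on $]0,\infty[$, coupled with $\Lambda$, such that $\EE[\Lambda'(T)]\le C_0$. Let $\Z$ be a Cox process directed by $\Lambda'$. Then, with $C$ depending also on $C_0$,
\[
\dt(\N,\Z)\le Ce^{-c\per(A)}+C\max_v\EE\bigl[1\wedge|\Lambda(t_v)-\Lambda'(t_v)|\bigr].
\]
\end{lemma}

\begin{proof}
Given $\Lambda$, the counts of $\widehat\N$ are independent binomial variables with success probability $a$. Such a variable is within $a$ of the Poisson law with the same mean \cite{BH}. The distance between two Poisson laws is at most the difference of their means. Hence
\[
\Delta:=\dt(\widehat\N,\Z)\le Ja+2\sum_v\EE\bigl[1\wedge|\Lambda(t_v)-\Lambda'(t_v)|\bigr].
\]
Moreover $\PP(\widehat\N(T)\ge q)\le\Delta+C_0/q$. It remains to use \eqref{window} with $q=\lceil e^{c\per(A)/2}\rceil$, and \eqref{aper}.
\end{proof}

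\subsection{Study of the Poisson regime}

Let $\mathcal P$ be a standard Poisson process.

\begin{theorem}\label{poisson}
Assume Hypothesis~\ref{H}, take $N=1/(ab)$ and set
\[
\mathcal V:=a\sum_{0\le n\le N}\Bigl|\sum_{s\in\Gamma}\mu(h_n=s)\bigl(\nu_B(g^{-s}B)-b\bigr)\Bigr|.
\]
Then $\dt(\N,\mathcal P)\le C\bigl(e^{-c\per(A)}+\mathcal V^{1/4}\bigr)$, with constants independent of the fibre.
\end{theorem}

\begin{proof}
We may assume $\mathcal V\le1$. Let $S_n=a\sum_{j=1}^n1_{X\times B}\circ F^j$. Under $\rho$, its mean is $n/N$, and $\Var(S_n)\le2abn\mathcal V\le2\mathcal V$ for $n\le N$. By stationarity and the triangle inequality,
\begin{equation}\label{L1}
\EE_\rho|S_n-n/N|\le C\sqrt{\mathcal V}\qquad\text{for }n\le(T+2)N.
\end{equation}
To pass from $\rho$ to $\mu\otimes\nu_B$ we average along orbits, in the spirit of \cite{HLV}. Let $t\le T$, $n=\lfloor tN\rfloor$, $k=\lfloor\mathcal V^{1/4}N\rfloor+1$ and $\phi=1\wedge|S_n-n/N|$. For $1\le j\le k$,
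\[
\phi\circ F^j\le\bar\phi:=1\wedge\bigl(|S_n-n/N|+S_k+S_{n+k}-S_n\bigr).
\]
Therefore, by the invariance of $\rho$ and by \eqref{L1},
\begin{align*}
\EE_{\mu\otimes\nu_B}[\phi]&=\frac1{kb}\sum_{j=1}^k\EE_\rho\bigl[(1_{X\times B}\phi)\circ F^j\bigr]\le\frac Nk\,\EE_\rho[S_k\bar\phi]\\
&\le\EE_\rho[\bar\phi]+\frac Nk\,\EE_\rho\Bigl|S_k-\frac kN\Bigr|
\le C\sqrt{\mathcal V}+\frac{2k}N+C\frac Nk\sqrt{\mathcal V}.
\end{align*}
Since $\Lambda(t)=S_n$ and $1/N\le a$, this gives $\EE[1\wedge|\Lambda(t)-t|]\le C(\mathcal V^{1/4}+a)$. Lemma~\ref{transfer}, with $\Lambda'$ the Lebesgue measure, ends the proof.
\end{proof}

Under Hypothesis~\ref{HZ} we have $\mu(h_n=\ell)\le Cn^{-d/2}$ for all $\ell$; see \eqref{anti}. So, with $D(B):=\sum_{\ell\in\ZZ^d}|\nu_B(g^{-\ell}B)-b|$,
\begin{equation}\label{Vd}
\mathcal V\le C\,D(B)\times
\begin{cases}
\sqrt{a/b}&\text{if }d=1,\\
a\,(1+|\log(ab)|)&\text{if }d=2,\\
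a&\text{if }d\ge3.
\end{cases}
\end{equation}

\begin{corollary}
Assume Hypothesis~\ref{HZ} with $d\ge2$. Let $Y$ be a compact Riemannian manifold and $\nu$ its normalized volume. Suppose that the action has super-polynomial decay of correlations for Lipschitz functions. Then, for every non-periodic $x$ and every $y$, the process $\N_r$ of returns to $B_r^X(x)\times B_r^Y(y)$, with $N_r=1/(ab)$, converges to $\mathcal P$. For almost every $x$, $\dt(\N_r,\mathcal P)=O(r^\kappa)$.
\end{corollary}

\begin{proof}
Let $p>d$ and $\ell\ne0$. The indicator of $B=B_r^Y(y)$ is within $C|\ell|^{-p}$, in $L^1$, of a $[0,1]$-valued function with Lipschitz constant $|\ell|^p$. The decay of correlations at rate $|\ell|^{-3p}$ then gives
\[
|\nu_B(g^{-\ell}B)-b|\le\min\bigl(1,C_p\,b^{-1}|\ell|^{-p}\bigr).
\]
Thus $D(B)\le C_p\,b^{-d/p}$, that is, $D(B)=O(r^{-\eta})$ for every $\eta>0$. Since $a\le Cr^c$ and $|\log(ab)|=O(|\log r|)$, we conclude by \eqref{Vd}, Theorem~\ref{poisson} and Remark~\ref{typical}.
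\end{proof}

\subsection{Study of the point process for an arbitrary $\ZZ$-action}

Assume Hypothesis~\ref{HZ} with $d=1$. Let $\mathcal B$ be a Brownian motion of variance $\Sigma$, and let $L_t(s)$ be its jointly continuous local time. For a locally finite random measure $M$ on $\RR$, we set
\[
\Z_M(t):=\mathcal P\Bigl(\int_\RR L_t(s)\,dM(s)\Bigr),
\]
where $\mathcal P$, $\mathcal B$ and $M$ are independent. The fibre will enter only through
\[
G_r(y):=\{\ell\in\ZZ:g^\ell y\in B_r\}\qquad\text{and}\qquad M_r:=a\sqrt{N_r}\sum_{\ell\in G_r(y)}\delta_{\ell/\sqrt{N_r}},
\]
where $y$ has law $\nu_{B_r}$.

\begin{theorem}\label{rankone}
Assume Hypothesis~\ref{HZ} with $d=1$. Let $g$ be any invertible probability preserving transformation, let the $B_r$ be any sets of positive measure, and let $N_r\to\infty$.
\begin{itemize}
\item[(a)] If $M_r$ converges in distribution to $M$, then $\N_r$ converges in distribution to $\Z_M$.
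\item[(b)] If $\N_r$ converges in distribution along a sequence $r\to0$, then $(M_r)$ is tight along this sequence, and the limit is $\Z_M$ for any limit point $M$ of $(M_r)$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $N=N_r$. For $s\in N^{-1/2}\ZZ$, let
\[
L_t^N(s):=N^{-1/2}\,\#\{1\le n\le tN:h_n=s\sqrt N\},
\]
so that $\Lambda_r(t)=\int L_t^N\,dM_r$. Fix $T\ge1$. For $K\ge1$, let $\Omega_K$ be the event that $\mathcal B_t$ and $h_{\lfloor Nt\rfloor}/\sqrt N$ both stay in $]-K,K[$ for $t\le T$. By Lemma~\ref{localtime}, we can couple $x$ and $\mathcal B$, independently of $y$, in such a way that
\begin{equation}\label{coupling}
\sup_{t\le T}\,\sup_s\,\EE|L_t^N(s)-L_t(s)|\le CN^{-1/25},\qquad\PP(\Omega_K^c)\le C(K^{-2}+N^{-1/5}).
\end{equation}

(a) On $\Omega_K$ both local times vanish outside $]-K,K[$. So, for $t\le T$,
\[
\EE\Bigl[1\wedge\Bigl|\Lambda_r(t)-\int L_t\,dM_r\Bigr|\ \Big|\ y\Bigr]\le C\bigl(K^{-2}+N^{-1/5}+N^{-1/25}M_r([-K,K])\bigr).
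\]
As $M_r([-K,K])$ is tight for each $K$, the difference $\Lambda_r(t)-\int L_t\,dM_r$ tends to $0$ in probability. The functions $L_t$ are continuous, compactly supported and independent of $M_r$. Hence the finite-dimensional distributions of $(\Lambda_r(t))_t$ converge to those of the continuous process $(\int L_t\,dM)_t$. Corollary~\ref{iff} applies.

(b) By Corollary~\ref{iff}, $\Lambda_r(1)$ is tight. Fix $K$. By the first Ray--Knight theorem \cite[Chapter XI]{RY}, $L_1$ is almost surely positive on $[-K,K]$ when $\mathcal B$ reaches both $K+1$ and $-K-1$ before time $1$. So there is $\eta>0$ such that $\PP(\min_{[-K,K]}L_1\ge2\eta)\ge2\eta$. By \eqref{coupling} and Markov's inequality, for $r$ small and all $y$,
\[
\PP\Bigl(\int_{[-K,K]}|L_1^N-L_1|\,dM_r>\eta M_r([-K,K])\ \Big|\ y\Bigr)\le\eta.
\]
Thus $\PP\bigl(\Lambda_r(1)\ge\eta M_r([-K,K])\,|\,y\bigr)\ge\eta$, and consequently
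\[
\PP\bigl(M_r([-K,K])>u\bigr)\le\eta^{-1}\PP\bigl(\Lambda_r(1)>\eta u\bigr)\qquad\text{for all }u>0.
\]
This proves tightness. We then apply (a) along a convergent subsequence.
\end{proof}

The normalization and the parameters of \cite{PS} are
\begin{equation}\label{param}
n_r:=\min\bigl(a^{-2},(ab)^{-1}\bigr),\qquad\alpha_r:=n_ra^2,\qquad\beta_r:=n_rab,
\end{equation}
so that $\max(\alpha_r,\beta_r)=1$. Their limit $\Z_{0,1}$ is $\mathcal P$. For $\alpha>0$, their limit $\Z_{\alpha,\beta}$ is, conditionally on the local time and on a Poisson set of sites, a sum of independent Poisson processes. In our notation it is $\Z_M$ with
\begin{equation}\label{Mab}
M=\sqrt\alpha\,(\delta_0+\Pi),\qquad\Pi\text{ a Poisson process on $\RR$ of intensity }\beta/\sqrt\alpha.
\end{equation}

Under $\nu_{B_r}$, write $G_r(y)=\{\dots<\ell_{-1}<\ell_0=0<\ell_1<\cdots\}$. The gaps $\ell_j-\ell_{j-1}$ form a stationary sequence, because the induced map preserves $\nu_{B_r}$. We say that $g$ has \emph{Poisson return statistics} along $(B_r)$ if $(b(\ell_j-\ell_{j-1}))_{j\ge1}$ converges in distribution to a sequence of independent standard exponential variables. This property is known for metric balls in many non-uniformly hyperbolic systems, including slowly mixing ones; see \cite{PS16,book}.

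\begin{corollary}\label{trichotomy}
Assume Hypothesis~\ref{HZ} with $d=1$, and that $g$ has Poisson return statistics along $(B_r)$. Take $N_r=n_r$. If $(\alpha_r,\beta_r)\to(\alpha,\beta)$, then $\N_r$ converges in distribution to $\Z_{\alpha,\beta}$.
\end{corollary}

\begin{proof}
Let $\lambda_r=b\sqrt{n_r}=\beta_r/\sqrt{\alpha_r}$, so that $M_r=\sqrt{\alpha_r}\sum_j\delta_{b\ell_j/\lambda_r}$. If $\alpha>0$, the stationarity of the gaps shows that $M_r$ converges to \eqref{Mab}, and Theorem~\ref{rankone} applies.

If $\alpha=0$, then $\lambda_r\to\infty$ and eventually $\sqrt{\alpha_r}=1/\lambda_r$. By Kac's lemma $\EE[b\ell_1]\le1$, while the limit of $b\ell_1$ has mean $1$. So $b\ell_1$ is uniformly integrable along any sequence $r\to0$. Hence $\limsup_{r\to0}\EE|b\ell_q/q-1|\le q^{-1/2}$ for each $q$. Cutting into blocks of $q$ gaps, we get
\[
\EE|b\ell_k/k-1|\le\EE|b\ell_q/q-1|+2q/|k|\qquad(k\in\ZZ\setminus\{0\}).
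\]
Therefore $b\ell_{\lfloor s\lambda_r\rfloor}/\lambda_r\to s$ in probability for every $s\in\RR$. This means that $M_r$ converges to the Lebesgue measure. As $\int L_t(s)\,ds=t$, the limit of $\N_r$ is $\mathcal P$.
\end{proof}

\begin{remark}
Theorem~\ref{rankone} also applies to fibres with discrete spectrum. Let $h=\pm1$ on the uniform full shift on two letters, and let $g$ be the dyadic odometer. Take cylinders $A_r,B_r$ of the same measure $a$, and $N_r=a^{-2}$. Then $G_r(y)=a^{-1}\ZZ$ and $M_r=\sum_{j\in\ZZ}\delta_j$. The limit is a Poisson process run by the local time at $0$ of a Brownian motion on the circle $\RR/\ZZ$.
\end{remark}

\subsection{Study of the speed of convergence for two subshifts}

\begin{theorem}\label{speed}
Assume Hypothesis~\ref{HZ} with $d=1$. Let $(Y,g,\nu)$ be a two-sided subshift of finite type with an equilibrium state, as in (I). Let $A=B_r^X(x)$, let $B=B_r^Y(y)$ be the cylinder of $y$ on the coordinates $|j|\le|\log r|/\lambda_Y$, where $\lambda_Y>0$, and take $N=n_r$. Then, for all $(x,y)$ and all $r\in\,]0,1[$,
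\[
\dt(\N_r,\Z_{\alpha_r,\beta_r})\le C\bigl(e^{-c\per(A)}+e^{-c\per(B)}\bigr),
\]
where $\per(B)$ refers to $g$. The bound tends to $0$ whenever $x$ and $y$ are non-periodic. It is $O(r^\kappa)$ for $\rho$-almost every $(x,y)$, and also in $L^1(\rho)$.
\end{theorem}

\begin{proof}
The last two assertions follow from the argument of Remark~\ref{typical}, applied to $f$ and to $g$. For the bound, we write $\alpha=\alpha_r$, $\beta=\beta_r$ and $\lambda=b\sqrt N=\beta/\sqrt\alpha$. Replacing $B$ by a shift of $B$ does not change the law of $G_r$, so we may treat $B$ as an $m'$-cylinder of $Y$.

Let $\delta=e^{-c\per(A)}+e^{-c\per(B)}$, with $c$ small enough for Theorem~\ref{main} and \eqref{aper} to hold for both subshifts. We may assume $\delta<1$, and it suffices to obtain a bound $C\delta^\kappa$. Note that $N^{-1}\le a\le C\delta$ and $b\le C\delta$. Let $M$ be given by \eqref{Mab}, and let $\Lambda'(t)=\int L_t\,dM$. Then $\EE[\Lambda'(T)]=\sqrt\alpha\,\EE[L_T(0)]+\beta T\le C$.

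\step{Case 1: $\alpha\le\delta$.}
Here $\beta=1$, $N=1/(ab)$ and $\alpha=a/b$. Properties \eqref{G1}, \eqref{G2} and \eqref{short} for $\nu$ give $D(B)\le C$. So $\dt(\N_r,\mathcal P)\le C\delta^\kappa$, by Theorem~\ref{poisson} and \eqref{Vd}. On the other hand, given $\mathcal B$, the variable $\sqrt\alpha\int L_t\,d\Pi$ has mean $t$ and variance $\sqrt\alpha\int L_t(s)^2ds$. Hence $\EE|\Lambda'(t)-t|\le C\alpha^{1/4}$ for $t\le T$, and $\dt(\Z_{\alpha,1},\mathcal P)\le C\delta^{1/4}$.

\step{Case 2: $\alpha>\delta$.}
Here $\lambda\le\delta^{-1/2}$. Let $q=\lceil\delta^{-3/4}\rceil$ and $K\ge1$. Apply Theorem~\ref{main} to the base $(Y,g,\nu)$, with the trivial group and a one-point fibre. It shows that the first $2q$ gaps of $G_r$ are within $Cq\delta$ of independent geometric variables of parameter $b$. By stationarity, the same holds for the $2q$ gaps between $\ell_{-q}$ and $\ell_q$.

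By Markov's inequality, the family $(1_{G_r}(\ell))_{0<|\ell|\le K\sqrt N}$ is therefore within $Cq\delta+2K\lambda/q$ of independent Bernoulli variables of parameter $b$. These are in turn within $2K\sqrt Nb^2=2K\lambda b$ of independent Poisson variables of mean $b$.

Move each atom $s$ of $\Pi$ away from $0$ to the nearest point $s'$ of $N^{-1/2}\ZZ$, and call $\Pi'$ the resulting measure. Its masses at the non-zero points of this lattice are independent Poisson variables of mean $b$. We can thus couple $y$ and $\Pi$ so that
\[
M_r=M':=\sqrt\alpha\,(\delta_0+\Pi')\quad\text{on }[-K,K],
\]
except on an event of probability at most $CK\delta^{1/4}$. Take $(x,\mathcal B)$ as in \eqref{coupling}, independent of $(y,\Pi)$. Outside the exceptional event, and on $\Omega_K$,
\[
|\Lambda_r(t)-\Lambda'(t)|\le\int_{[-K,K]}|L_t^N-L_t|\,dM'+\sqrt\alpha\int_{[-K,K]}|L_t(s')-L_t(s)|\,d\Pi(s).
\]
Since $\sqrt\alpha\le1$ and $\sqrt\alpha\lambda\le1$, the estimates \eqref{coupling} and \eqref{holder} bound the expectation of the right-hand side by $CKN^{-1/25}$. Altogether,
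\[
\EE\bigl[1\wedge|\Lambda_r(t)-\Lambda'(t)|\bigr]\le C(K^{-2}+K\delta^{1/25})\qquad(t\le T).
\]
We choose $K=\delta^{-1/75}$ and apply Lemma~\ref{transfer}.
\end{proof}

\begin{remark}
The balls of radius $r$ partition $X\times Y$, so Theorem~\ref{speed} can be averaged over the centre. Under $\rho$, the process of returns of a point to its own ball is thus within $Cr^\kappa$, for $\dt$, of the corresponding mixture of the $\Z_{\alpha_r,\beta_r}$. This is a quantitative form of \cite[Theorem 3.6]{PS}, and it does not require $(\alpha_r,\beta_r)$ to converge.

The moment estimate improves as well. By \cite[Theorem 3.3]{PS}, each moment of $\N_r(T)$ is at most a power of $|\log r|$, and those of $\Z_{\alpha,\beta}(T)$ are bounded. An optimal coupling and the Cauchy--Schwarz inequality then show that, for two subshifts, the error in that theorem is $O(r^\kappa)$ almost everywhere.
\end{remark}

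\subsection{Study of the point process for a Bernoulli $\ZZ^2$-action}

For $d=2$, the bound \eqref{Vd} ceases to be small when $a\log(1/b)$ is of order one. Our last result, proved in Section~\ref{secZ2}, shows that a transition does occur there. Let $\Phi_0=(2\pi\sqrt{\det\Sigma})^{-1}$, and let $\tau_1<\tau_2<\cdots$ be the elements of $\mathcal T$.

\begin{theorem}\label{ranktwo}
Assume Hypothesis~\ref{HZ} with $d=2$. Let $Y$ be a full $\ZZ^2$-shift on a finite alphabet, with a Bernoulli measure $\nu$ which is not a Dirac mass. Let $B_r$ be a cylinder of positive measure on the square $\{-l_r,\dots,l_r\}^2$, with $l_r\to\infty$. Suppose that
\[
\Phi_0\,a\log(1/b)\longrightarrow\gamma\in[0,\infty].
\]
\begin{itemize}
\item[(a)] If $\gamma<\infty$ and $N_r=1/(ab)$, then $\N_r$ converges in distribution, on $[0,\infty[$, to
\[
(\zeta_0-1)\,\delta_0+\sum_{i\ge1}\zeta_i\,\delta_{s_i}.
\]
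Here $(s_i)$ is a Poisson process of intensity $1/(1+\gamma)$, the $\zeta_i$ are geometric on $\NN^*$ with mean $1+\gamma$, and all are independent. For $\gamma=0$ the limit is $\mathcal P$.
\item[(b)] If $\gamma=\infty$, then for all $q\ge1$ and $t>0$,
\[
\PP(\Phi_0\,a\log\tau_q\le t)\to\Bigl(\frac t{1+t}\Bigr)^q\qquad\text{and}\qquad\PP(h_{\tau_1}=\dots=h_{\tau_q}=0)\to1.
\]
\end{itemize}
\end{theorem}

In case (b), the returns are those of the $\ZZ^2$-extension, and for $q=1$ we find the law obtained for that extension in \cite{PS09}. With the usual metric on $Y$, $l_r$ is of order $|\log r|$ and $\gamma=0$. The other regimes require $l_r$ to be at least of order $a^{-1/2}$. They concern metrics in which the distance is a negative power of the size of the square of agreement.

\section{Approximation of the return process}\label{secproof}

This section is devoted to Theorem~\ref{main}. We begin with an inequality which eliminates the fibre and is valid over any base. Its proof is an exchange argument in the manner of Lindeberg, in which stationarity is used to add up the errors before estimating them. It can be seen as a version for skew products of the inequality of Hirata, Saussol and Vaienti \cite{HSV}, which bounds the distance to the exponential law by the distance between the hitting and return laws.

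\begin{proposition}\label{exchange}
Let $(\Omega,f,\PP)$ be an invertible probability preserving system, and let $h\colon\Omega\to\Gamma$ be measurable. Let $A,A'\subset\Omega$ have the same measure $a>0$. Consider the random subset of $\ZZ\times\Gamma$
\[
\Xi(\omega):=\{(n,h_n(\omega)):n<0,\ f^n\omega\in A\}\cup\{(n,h_n(\omega)):n>0,\ f^n\omega\in A'\},
\]
and let $\Delta$ be the total variation distance between its laws under $\PP_A$ and $\PP_{A'}$. For a fibre and a set $B$ as in Theorem~\ref{main}, define $\R_q$ and $\R'_q$ as in Section~\ref{secthin} from the returns to $A\times B$ and to $A'\times B$, under $\PP_A\otimes\nu_B$ and $\PP_{A'}\otimes\nu_B$ respectively. Then
\[
\dtv(\R_q,\R'_q)\le(2q+1)\Delta.
\]
\end{proposition}

\begin{proof}
Let $\rho=\PP\otimes\nu$, $I_n=1_{A\times B}\circ F^n$ and $I'_n=1_{A'\times B}\circ F^n$. If $\Psi$ is a measurable function of $(y,\Xi)$ with values in an interval of length $l$, then Fubini's theorem gives
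\begin{equation}\label{fubini}
\Bigl|\int(I_0-I'_0)\Psi\,d\rho\Bigr|\le ab\,l\,\Delta.
\end{equation}

Let $\phi(y,E)\in[0,1]$ be a measurable function of $y\in Y$ and of a finite set $E\subset\NN^*\times\Gamma$. We regard $\R_q$ and $\R'_q$ as functions on the whole of $\Omega\times Y$, and we must prove that
\begin{equation}\label{goal}
\Bigl|\int I_0\,\phi(\R_q)\,d\rho-\int I'_0\,\phi(\R'_q)\,d\rho\Bigr|\le ab\,(2q+1)\Delta.
\end{equation}
By dominated convergence, we may suppose that $\phi$ depends only on $y$ and $E\cap([1,K]\times\Gamma)$, for some integer $K$. For $S\subset\NN^*$, write
\[
\phi[S]:=\phi\bigl(y,\{(n,h_n):n\text{ is among the $q$ smallest elements of }S\}\bigr).
\]

\step{Step 1: Exchanging the two targets, one time after another.}
For $k\ge0$, let
\[
S_k:=\{1\le n\le k:I_n=1\}\cup\{n>k:I'_n=1\}.
\]
Then $\phi[S_0]=\phi(\R'_q)$ and $\phi[S_K]=\phi(\R_q)$. The sets $S_{k-1}$ and $S_k$ can differ only at $k$, so
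\[
\phi[S_k]-\phi[S_{k-1}]=(I_k-I'_k)D_k,\qquad D_k:=\phi[S_k\cup\{k\}]-\phi[S_k\setminus\{k\}].
\]
We multiply by $I_0$, integrate, and compose the $k$-th term with $F^{-k}$. This gives
\begin{equation}\label{telescope}
\int I_0\bigl(\phi(\R_q)-\phi(\R'_q)\bigr)d\rho=\int(I_0-I'_0)\Psi\,d\rho,\qquad\Psi:=\sum_{k=1}^KI_{-k}\cdot(D_k\circ F^{-k}).
\end{equation}

\step{Step 2: $\Psi$ is bounded by $q$.}
We have $|D_k|\le1$, and $D_k=0$ if $I_1+\dots+I_{k-1}\ge q$. So the $k$-th term of $\Psi$ vanishes unless $I_{-k}=1$ and $I_{-k+1}+\dots+I_{-1}<q$. At most $q$ values of $k$ satisfy both conditions. Hence $|\Psi|\le q$, whatever $K$ is.

\step{Step 3: $\Psi$ is a function of $(y,\Xi)$.}
For $n<0$, we have $I_n=1$ if and only if $\Xi$ contains a point $(n,s)$ with $g^sy\in B$, and then $h_n=s$. The same holds for $I'_n$ when $n>0$. Suppose that $I_{-k}=1$. Then $D_k\circ F^{-k}$ is determined by the point $g^{h_{-k}}y$ and by the pairs
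\[
(n+k,\ h_{n+k}\circ f^{-k})=(n+k,\ h_nh_{-k}^{-1}),
\]
where either $n=0$, or $-k<n<0$ and $I_n=1$, or $n>0$ and $I'_n=1$. All these data are functions of $(y,\Xi)$.

\medskip
By \eqref{fubini}, the quantity \eqref{telescope} is at most $2q\,ab\,\Delta$ in absolute value. Finally, $\phi(\R'_q)$ is a function of $(y,\Xi)$ with values in $[0,1]$, so $|\int(I_0-I'_0)\phi(\R'_q)\,d\rho|\le ab\,\Delta$. Adding the two bounds gives \eqref{goal}.
\end{proof}

To estimate $\Delta$, we show that the cocycle forgets an initial word. Let
\[
W_n:=\bigl(h_n,(x_i)_{i\ge n}\bigr),
\]
and let $\pi_j^n$ be the conditional law of $W_n$ given $\F_{<j}$, for $0\le j\le n$. The first step below adapts to Gibbs measures the entropy method for random walks on groups \cite{KV}, in the quantitative form used in \cite{BDKY}.

\begin{lemma}\label{forget}
Assume Hypothesis~\ref{H}. There exist $C,\kappa>0$ such that, for all $m>k_0$ and $n\ge4m$, there is a deterministic probability measure $\pi$ satisfying
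\[
\dtv(\pi_j^n,\pi)\le C(mn^{-\kappa}+\theta^m)\qquad\mu\text{-a.e., for all }0\le j\le2m.
\]
\end{lemma}

\begin{proof}
Set $\varphi_n=\dtv(\pi_1^n,\pi_0^n)$. We have $h_n=(h_{n-j}\circ f^j)h_j$, and $h_j$ is $\F_{<j}$-measurable. So, given $\F_{<j}$, the variables $W_n$ and $W_{n-j}\circ f^j$ determine each other. In particular
\begin{equation}\label{shiftphi}
\dtv(\pi_{j+1}^n,\pi_j^n)=\varphi_{n-j}\circ f^j\qquad(0\le j<n).
\end{equation}

\step{Step 1: Estimate in mean.}
Let $\iota_n=I(x_0;W_n|\F_{<0})$ be the conditional mutual information. It is the expected relative entropy of $\pi_1^n$ with respect to $\pi_0^n$, so Pinsker's inequality gives $2\EE_\mu[\varphi_n^2]\le\iota_n$. Since $W_{n+1}$ is a function of $W_n$, the sequence $(\iota_n)$ is nonincreasing. As for \eqref{shiftphi}, we have $I(x_j;W_n|\F_{<j})=\iota_{n-j}$. By the chain rule,
\[
n\iota_n\le\sum_{j=0}^{n-1}\iota_{n-j}=I(x_0,\dots,x_{n-1};W_n|\F_{<0})\le H(h_n)+I(\F_{<n};\F_{\ge n}).
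\]
By \eqref{G2} with $l=0$, the joint law of the past and the future has a bounded density with respect to the product of its marginals. So the last term is bounded, and (II) yields $\|\varphi_n\|_1\le Cn^{-\eps/2}$.

\step{Step 2: Uniform estimate.}
Let $V$ be a cylinder on the coordinates $-l,\dots,0$, with $l\ge1$, and let $V'\supset V$ be the cylinder on $-l,\dots,-1$. By \eqref{G3}, almost everywhere on $V$, the measures $\pi_1^n$ and $\pi_0^n$ are within $C\theta^l$ of the laws of $W_n$ under $\mu_V$ and $\mu_{V'}$ respectively. Thus $\varphi_n$ is within $C\theta^l$ of a constant on $V$, hence within $C\theta^l$ of its own average on $V$. With \eqref{G1}, this gives
\[
\|\varphi_n\|_\infty\le C\theta^l+C^{l+1}\|\varphi_n\|_1.
\]
Taking for $l$ a small multiple of $\log n$, we get $\|\varphi_n\|_\infty\le Cn^{-\kappa}$. Since $2m\le n/2$, it follows from \eqref{shiftphi} that
\begin{equation}\label{chain}
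\dtv(\pi_j^n,\pi_0^n)\le Cmn^{-\kappa}\qquad\text{a.e., for }0\le j\le2m.
\end{equation}

\step{Step 3: Removing the dependence on the past.}
Fix an admissible word $v$ of length $m$, and let $j=k_0+m\le2m$. For each letter $i$, let $u^i$ be a word given by (III) which joins $i$ to the first letter of $v$. Let $V_i$ be the cylinder $\{x_{-1}x_0\dots x_{j-1}=iu^iv\}$. On $V_i$, the cocycle $h_j$ takes a value $s$ which does not depend on $i$. So $W_n$ coincides on $V_i$ with the $\F_{\ge j}$-measurable variable
\[
\bigl((h_{n-j}\circ f^j)\,s,\ (x_l)_{l\ge n}\bigr).
\]
Let $\pi$ be the law of this variable given $\{x_{k_0}\dots x_{j-1}=v\}$. By \eqref{G3}, $\dtv(\pi_j^n,\pi)\le C\theta^m$ a.e.\ on $V_i$. By \eqref{chain},
\[
\dtv(\pi_0^n,\pi)\le C(mn^{-\kappa}+\theta^m)\qquad\text{a.e.\ on }V_i.
\]
The set where this inequality fails belongs to $\F_{<0}$. Moreover $\mu(V_i|\F_{<0})>0$ a.e.\ on $\{x_{-1}=i\}$, by \eqref{G3} with $l=1$. So the inequality holds a.e.\ on $\{x_{-1}=i\}$ for every $i$, that is, a.e.\ on $X$. We conclude by using \eqref{chain} again.
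\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\per(A)\le m+C$, we may assume that $m$ is large. Then $n:=\lceil a^{-1/2}\rceil\ge4m$ by \eqref{G1}. Let $\Omega=X\times\{0,1\}^\ZZ$, with the product of the two shifts and the product of $\mu$ with the Bernoulli measure of parameter $a$. We apply Proposition~\ref{exchange} to the sets $\{x\in A\}$ and $A'=\{\xi_0=1\}$. Then $\R'_q$ has the law of $\widehat\R_q$, so it suffices to show that $\Delta\le Ce^{-c\per(A)}$.

The set $\Xi$ depends only on $x$ and $(\xi_j)_{j\ge1}$. Under both conditionings, the second sequence has the same law and is independent of $x$. The point $x$ has law $\mu_A$ in one case and $\mu$ in the other.

We first bound the probability that $\Xi$ contains a point $(j,s)$ with $-n-m\le j<n$. Under $\mu$, it is at most $3na$. Under $\mu_A$, since $\mu(A\cap f^jA)=\mu(A\cap f^{-j}A)$, the estimate \eqref{short} shows that it is at most
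\begin{equation}\label{near}
na+\sum_{j=\per(A)}^{n+m}\mu_A(f^{-j}A)\le C\bigl(\theta^{\per(A)}+na\bigr).
\end{equation}

The other points of $\Xi$ are determined by $(\xi_j)_{j\ge1}$, by $W_n$ and by
\[
W_n^-:=\bigl(h_{-n},(x_i)_{i<-n}\bigr).
\]
Now $W_n^-$ is the variable $W_n$ for the reversed process $(x_{-1-i})_i$ and the function $i\mapsto h(i)^{-1}$. The proof of Lemma~\ref{forget} uses only \eqref{G1}--\eqref{G3}, (II) and (III), which are preserved by this reversal. So there are probability measures $\pi$ and $\pi^-$ such that, with $\delta=C(mn^{-\kappa}+\theta^m)$, almost everywhere:
\begin{itemize}
\item the law of $W_n$ given $\F_{<m+1}$ is within $\delta$ of $\pi$;
\item the law of $W_n^-$ given $\F_{\ge0}$ is within $\delta$ of $\pi^-$.
\end{itemize}
The set $A$ belongs to both $\F_{<m+1}$ and $\F_{\ge0}$, and $W_n^-$ is $\F_{<0}$-measurable. Hence the law of $(W_n^-,W_n)$ is within $2\delta$ of $\pi^-\otimes\pi$, under $\mu_A$ as well as under $\mu$. Together with \eqref{near}, this gives
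\[
\Delta\le C\bigl(\theta^{\per(A)}+a^{1/2}+ma^{\kappa/2}+\theta^m\bigr).
\]
By \eqref{aper}, the right-hand side is at most $Ce^{-c\per(A)}$.
\end{proof}

\section{Study for $\ZZ^2$-actions}\label{secZ2}

We now prove Theorem~\ref{ranktwo}. The mechanism is familiar from the planar trap model \cite{BCM}: the walk meets a sparse random set at Poisson times, and spends at each site that it finds a time which is exponential on the scale $\log N$. Let $Z_n=\#\{1\le j\le n:h_j=0\}$. By Lemma~\ref{DK}, $Z_n/(\Phi_0\log n)$ converges in distribution to a standard exponential variable $\mathcal E$.

\begin{proof}[Proof of Theorem~\ref{ranktwo}]
Write $B=B_r$ and $l=l_r$, let $|\cdot|$ be the sup norm, and let $p<1$ be the largest weight of a letter of $Y$. A non-trivial translate of the square has at least $2l+1$ sites outside the square. So, with $\eta_r=(4l+1)^2p^{2l+1}\to0$,
\begin{equation}\label{nearB}
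\sum_{0<|\ell|\le2l}\nu_B(g^{-\ell}B)\le\eta_r\qquad\text{and}\qquad(4l+1)^2b\le\eta_r.
\end{equation}
Moreover $B$ is independent of the family $(g^{-\ell}B)_{|\ell|>2l}$.

We start with (a). Let $N=1/(ab)$, and note that $\Phi_0a\log N\to\gamma$. Let $\phi\ge0$ be a continuous function on $[0,\infty[$ vanishing outside $[0,T]$, with $T\ge1$. Set $\phi_n=\phi(n/N)$ and
\[
c_\ell=c_\ell(x):=1-\exp\Bigl(-a\sum_{n\ge1}\phi_n1_{\{h_n=\ell\}}\Bigr).
\]
Then $e^{-\int\phi\,d\Lambda_r}=\prod_\ell\bigl(1-c_\ell1_B(g^\ell y)\bigr)$, and $b\sum_\ell c_\ell\le T\|\phi\|_\infty$.

\step{Step 1: Integration over the fibre.}
We use \cite[Theorem 1]{AGG}. If $U=\sum U_\ell$ is a sum of Bernoulli variables, and each $U_\ell$ is independent of the family indexed outside a set $Q_\ell\ni\ell$, then
\[
|\PP(U=0)-e^{-\EE U}|\le\sum_\ell\sum_{\ell'\in Q_\ell}\EE[U_\ell]\EE[U_{\ell'}]+\sum_\ell\sum_{\ell'\in Q_\ell\setminus\{\ell\}}\EE[U_\ell U_{\ell'}].
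\]
Fix $x$. For $|\ell|>2l$, let $U_\ell$ be the product of $1_B(g^\ell y)$ with an independent Bernoulli variable of parameter $c_\ell$, and let $Q_\ell=\{\ell':|\ell'-\ell|\le2l\}$. By \eqref{nearB}, the above bound is at most $2\eta_rT\|\phi\|_\infty$, and the sites $|\ell|\le2l$ produce further errors $O(\eta_r)$, apart from the factor $1-c_0$. Therefore
\begin{equation}\label{laplace}
\EE\bigl[e^{-\int\phi\,d\Lambda_r}\bigr]=\EE_\mu\Bigl[(1-c_0)\exp\Bigl(-b\sum_\ell c_\ell\Bigr)\Bigr]+O(\eta_r).
\end{equation}

\step{Step 2: Contribution of the origin.}
Let $N'=\lfloor N/\log N\rfloor$. Then $aZ_{N'}$ converges in distribution to $\gamma\mathcal E$. By \eqref{anti}, and since $\log N\le C/a$,
\[
a\,\EE_\mu[Z_{N'}]\le C\qquad\text{and}\qquad a\,\EE_\mu[Z_{\lceil TN\rceil}-Z_{N'}]\le Ca\log\log N\to0.
\]
As $\phi$ is uniformly continuous, it follows that, uniformly in $n\ge0$,
\begin{equation}\label{truncate}
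\EE_\mu\Bigl|a\sum_{j>n}\phi_j1_{\{h_j=h_n\}}-a\phi_nZ_{N'}\circ f^n\Bigr|\to0.
\end{equation}
For $n=0$, this gives $\EE_\mu[1-c_0]\to1/(1+\gamma\phi(0))$.

\step{Step 3: Contribution of the other sites.}
We apply at each site the identity $1-e^{-\sum_nu_n}=\sum_n(1-e^{-u_n})e^{-\sum_{j>n}u_j}$, and obtain
\[
b\sum_\ell c_\ell=b\sum_{n\ge1}(1-e^{-a\phi_n})\exp\Bigl(-a\sum_{j>n}\phi_j1_{\{h_j=h_n\}}\Bigr).
\]
By \eqref{truncate}, this differs by $o(1)$ in $L^1(\mu)$ from
\[
\frac1N\sum_{n\ge1}\phi_n\exp\bigl(-a\phi_nZ_{N'}\circ f^n\bigr).
\]
The $n$-th term is bounded and depends only on $x_n,\dots,x_{n+N'-1}$. So, by \eqref{G2}, this expression has variance $O(N'/N)=o(1)$. Its mean tends to $\int\phi/(1+\gamma\phi)\,dt$, because the Laplace transform of $aZ_{N'}$ converges locally uniformly. Inserting this in \eqref{laplace}, we get
\[
\EE\bigl[e^{-\int\phi\,d\Lambda_r}\bigr]\to\frac1{1+\gamma\phi(0)}\exp\Bigl(-\int_0^\infty\frac{\phi(t)}{1+\gamma\phi(t)}\,dt\Bigr).
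\]

For $\gamma=0$, this is the Laplace functional of the Lebesgue measure. For $\gamma>0$, it is that of the measure with independent masses distributed as $\gamma\mathcal E$, placed at $0$ and at the points of a Poisson process of intensity $1/\gamma$. By Corollary~\ref{iff}, $\N_r$ converges, and the Laplace functional of its limit at $\psi$ is obtained by taking $\phi=1-e^{-\psi}$ above. This identifies the limit, since for $z\in[0,1]$
\[
\EE[z^{\zeta_0-1}]=\frac1{1+\gamma(1-z)}\qquad\text{and}\qquad\frac{1-\EE[z^{\zeta_1}]}{1+\gamma}=\frac{1-z}{1+\gamma(1-z)}.
\]

\step{Step 4: The case $\gamma=\infty$.}
By Theorem~\ref{main}, it suffices to prove (b) for $\widehat{\mathcal T}$. Let $n=\lfloor e^{t/(\Phi_0a)}\rfloor$. Since $\gamma=\infty$, we have $nb\to0$. By \eqref{nearB}, the probability that $h_j\ne0$ and $g^{h_j}y\in B$ for some $j\le n$ is at most $\eta_r+nb\to0$. Outside this event, $\widehat{\mathcal T}\cap[1,n]$ is the set of $j\le n$ such that $h_j=0$ and $\xi_j=1$.

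As $aZ_n$ converges in distribution to $t\mathcal E$, the cardinality of this last set converges in distribution to $\mathcal P(t\mathcal E)$. This variable is at least $q$ with probability $(t/(1+t))^q$, which proves the first assertion. The second follows by letting $t\to\infty$.
\end{proof}

\appendix
\section{Local times of the cocycle}

We assume Hypothesis~\ref{HZ}. The arguments of this appendix are classical in nature, and we include them to have the exact statements used above. Let $P$ be the transfer operator of the one-sided shift with respect to $\mu$, acting on H\"older functions. For $u$ in the torus $[-\pi,\pi]^d$, let $P_u=P(e^{iu\cdot h}\,\cdot)$. We recall the following facts \cite{GH,PP}.
\begin{itemize}
\item The map $u\mapsto P_u$ is smooth, and $\Sigma$ is positive definite. Near $0$, $P_u^n=\lambda_u^n\Pi_u+O(\theta^n)$ for some $\theta<1$, with $\lambda_u=1-\frac12\Sigma u\cdot u+O(|u|^3)$ and $\Pi_u=\EE_\mu+O(|u|)$.
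\item The spectral radius of $P_u$ is less than $1$ outside a finite subgroup $\mathcal U$ of the torus. For $u_0\in\mathcal U$, the operator $P_{u_0+u}$ is conjugate to a unimodular multiple of $P_u$, by an operator independent of $u$.
\item For $u\ne0$, the operator $\mathrm{Id}-P_u$ is invertible, by the last condition of Hypothesis~\ref{HZ}.
\end{itemize}
Consequently $\|P_u^n\|\le Ce^{-cn\operatorname{dist}(u,\mathcal U)^2}$ and $\|(\mathrm{Id}-P_u)^{-1}\|\le C|u|^{-2}$. Hence, for $n\ge1$ and $\ell\in\ZZ^d$,
\begin{equation}\label{anti}
\mu(h_n=\ell)\le C\int\|P_u^n\|\,du\le Cn^{-d/2}\qquad\text{and}\qquad\Bigl\|\sum_{k=0}^{n-1}P_u^k\Bigr\|\le\frac C{|u|^2}.
\end{equation}
We also use the standard estimate for the Brownian local time \cite[Chapter VI]{RY}
\begin{equation}\label{holder}
\EE|L_t(s)-L_t(s')|\le C|s-s'|^{1/2}\qquad(t\le T,\ s,s'\in\RR).
\end{equation}
As in \cite{KS}, the next proof compares local times with their spatial averages.

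\begin{lemma}\label{localtime}
Let $d=1$ and $T>0$. For every $N\ge1$, there is a coupling of $x$, of law $\mu$, with $\mathcal B$ such that \eqref{coupling} holds for all $K\ge1$, with $C$ independent of $N$ and $K$.
\end{lemma}

\begin{proof}
For a H\"older observable of a uniformly hyperbolic system, the weak invariance principle holds with speed $O(n^{-1/4+\eta})$ in the Prokhorov metric on $C([0,1])$, for every $\eta>0$ \cite{AM}. By Strassen's theorem and Brownian scaling, there is a coupling such that
\begin{equation}\label{strassen}
\PP\Bigl(\sup_{t\le T}\bigl|h_{\lfloor Nt\rfloor}/\sqrt N-\mathcal B_t\bigr|>CN^{-1/5}\Bigr)\le CN^{-1/5}.
\end{equation}
With Doob's inequality for $\mathcal B$, this gives the bound on $\PP(\Omega_K^c)$.

Let $\chi(z)=\max(0,1-|z|)$, $R=\lceil N^{1/2-2/25}\rceil$ and $w=R/\sqrt N$. Define $\psi(k)=1_{\{0\}}(k)-R^{-1}\chi(k/R)$ for $k\in\ZZ$. The function $R^{-1}\chi(\cdot/R)$ is a symmetric probability on $[-R,R]\cap\ZZ$ with nonnegative Fourier transform. So $0\le\widehat\psi(v)\le\min(1,R^2v^2)$. For $1\le j\le k$ and $\ell\in\ZZ$,
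\[
\EE_\mu[\psi(h_j-\ell)\psi(h_k-\ell)]=\frac1{4\pi^2}\iint\widehat\psi(u-v)\widehat\psi(v)e^{-iu\ell}\,\EE_\mu[P_v^{k-j}P_u^j1]\,du\,dv.
\]
We sum over $k$ first and use \eqref{anti}. For $t\le T$, we obtain
\[
\EE_\mu\Bigl[\Bigl(\sum_{1\le n\le tN}\psi(h_n-\ell)\Bigr)^2\Bigr]\le C\sum_{1\le j\le TN}j^{-1/2}\int_{-\pi}^{\pi}\frac{\min(1,R^2v^2)}{v^2}\,dv\le CR\sqrt N.
\]
So, for $s=\ell/\sqrt N$, the variable $L_t^N(s)$ is within $C\sqrt w$, in $L^1$, of
\[
\frac1N\sum_{1\le n\le tN}\frac1w\,\chi\Bigl(\frac{h_n/\sqrt N-s}w\Bigr).
\]
The function $w^{-1}\chi(\cdot/w)$ is bounded by $w^{-1}$ and is $w^{-2}$-Lipschitz. By \eqref{strassen}, this sum is thus within $Cw^{-2}N^{-1/5}$, in $L^1$, of
\[
\int_0^t\frac1w\,\chi\Bigl(\frac{\mathcal B_u-s}w\Bigr)du=\int_\RR\chi(z)L_t(s+wz)\,dz.
\]
By \eqref{holder}, the last integral is within $C\sqrt w$ of $L_t(s)$ in $L^1$. Since $w$ is of order $N^{-2/25}$, the three errors are $O(N^{-1/25})$.
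\end{proof}

The last lemma is a case of the Darling--Kac theorem \cite{DK}, and we recall its proof.

\begin{lemma}\label{DK}
Let $d=2$. Under $\mu$, $Z_n/(\Phi_0\log n)$ converges in distribution to a standard exponential variable.
\end{lemma}

\begin{proof}
For $z\in\,]0,1[$, consider the operator
\[
Q(z):=\sum_{n\ge1}z^nP^n(1_{\{h_n=0\}}\,\cdot)=\frac1{4\pi^2}\int zP_u(\mathrm{Id}-zP_u)^{-1}\,du.
\]
Away from $u=0$, the integrand is bounded as $z\to1$. Near $0$, it equals $(1-z+\frac12\Sigma u\cdot u)^{-1}\EE_\mu+O(|u|^{-1})$. Hence $Q(z)=\Phi_0|\log(1-z)|\,\EE_\mu+O(1)$. So, for each $q\ge1$, as $z\to1$,
\[
\sum_{1\le n_1<\dots<n_q}z^{n_q}\mu(h_{n_1}=\dots=h_{n_q}=0)=\EE_\mu[Q(z)^q1]\sim\bigl(\Phi_0|\log(1-z)|\bigr)^q.
\]
Karamata's Tauberian theorem gives $\EE_\mu\binom{Z_n}q\sim(\Phi_0\log n)^q$. Thus the $q$-th moment of $Z_n/(\Phi_0\log n)$ tends to $q!$, and these moments determine the exponential law.
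\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M. Antoniou, I. Melbourne, \emph{Rate of convergence in the weak invariance principle for deterministic systems}, Comm. Math. Phys. 369 (2019), 1147--1165.

\bibitem{AGG} R. Arratia, L. Goldstein, L. Gordon, \emph{Two moments suffice for Poisson approximations: the Chen--Stein method}, Ann. Probab. 17 (1989), 9--25.

\bibitem{Auer} M. Auer, \emph{Poisson limit theorems for systems with product structure}, arXiv:2301.09736.

\bibitem{BT} D. Bansard-Tresse, \emph{Recurrence to rare events for all points in countable Markov shifts}, arXiv:2512.13536.

\bibitem{BH} A. D. Barbour, P. Hall, \emph{On the rate of Poisson convergence}, Math. Proc. Cambridge Philos. Soc. 95 (1984), 473--480.

\bibitem{BCM} G. Ben Arous, J. \v{C}ern\'y, T. Mountford, \emph{Aging in two-dimensional Bouchaud's model}, Probab. Theory Related Fields 134 (2006), 1--43.

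\bibitem{BDKY} I. Benjamini, H. Duminil-Copin, G. Kozma, A. Yadin, \emph{Disorder, entropy and harmonic functions}, Ann. Probab. 43 (2015), 2332--2373.

\bibitem{Bowen} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{CDR} N. Chenavier, A. Darwiche, A. Rousselle, \emph{Compound Poisson approximation for simple transient random walks in random sceneries}, arXiv:2212.09395.

\bibitem{DK} D. A. Darling, M. Kac, \emph{On occupation times for Markoff processes}, Trans. Amer. Math. Soc. 84 (1957), 444--458.

\bibitem{FS} B. Franke, T. Saigo, \emph{The extremes of random walks in random sceneries}, Adv. in Appl. Probab. 41 (2009), 452--468.

\bibitem{GH} Y. Guivarc'h, J. Hardy, \emph{Th\'eor\`emes limites pour une classe de cha\^\i nes de Markov et applications aux diff\'eomorphismes d'Anosov}, Ann. Inst. H. Poincar\'e Probab. Statist. 24 (1988), 73--98.

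\bibitem{HLV} N. Haydn, Y. Lacroix, S. Vaienti, \emph{Hitting and return times in ergodic dynamical systems}, Ann. Probab. 33 (2005), 2043--2050.

\bibitem{HSV} M. Hirata, B. Saussol, S. Vaienti, \emph{Statistics of return times: a general framework and new applications}, Comm. Math. Phys. 206 (1999), 33--55.

\bibitem{KV} V. A. Kaimanovich, A. M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. 11 (1983), 457--490.

\bibitem{Kalikow} S. Kalikow, \emph{$T,T^{-1}$ transformation is not loosely Bernoulli}, Ann. of Math. 115 (1982), 393--409.

\bibitem{Kallenberg} O. Kallenberg, \emph{Limits of compound and thinned point processes}, J. Appl. Probab. 12 (1975), 269--278.

\bibitem{KS} H. Kesten, F. Spitzer, \emph{A limit theorem related to a new class of self-similar processes}, Z. Wahrsch. Verw. Gebiete 50 (1979), 5--25.

\bibitem{book} V. Lucarini et al., \emph{Extremes and recurrence in dynamical systems}, Wiley, 2016.

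\bibitem{PP} W. Parry, M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).

\bibitem{PS09} F. P\`ene, B. Saussol, \emph{Quantitative recurrence in two-dimensional extended processes}, Ann. Inst. H. Poincar\'e Probab. Statist. 45 (2009), 1065--1084.

\bibitem{PS16} F. P\`ene, B. Saussol, \emph{Poisson law for some non-uniformly hyperbolic dynamical systems with polynomial rate of mixing}, Ergodic Theory Dynam. Systems 36 (2016), 2602--2626.

\bibitem{PS} F. P\`ene, B. Saussol, \emph{Quantitative recurrence for $T,T^{-1}$ transformations}, Probab. Theory Related Fields (2025), 1245--1282, doi:10.1007/s00440-024-01287-z. Statements are quoted from arXiv:2310.17969.

\bibitem{RY} D. Revuz, M. Yor, \emph{Continuous martingales and Brownian motion}, 3rd ed., Springer, 1999.

\bibitem{Yassine} N. Yassine, \emph{Quantitative recurrence of some dynamical systems preserving an infinite measure in dimension one}, Discrete Contin. Dyn. Syst. 38 (2018), 343--361.

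\end{thebibliography}

\end{document}
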